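\documentclass[fleqn,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[margin=3.2cm]{geometry}
\usepackage[bookmarks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\e}{{\epsilon}}
\newcommand{\loc}{{\mathrm{loc}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of rigidity for Aviles-Giga limit states
with $L^p$ entropy productions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a divergence-free unit vector field $m$ in a simply connected planar
domain, with tangential boundary conditions. Lamy, Lorent and Peng proved that
if its two Jin-Kohn entropy productions are in $L^2$, then the domain is a disk
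and $m$ is a vortex. They also proved that $L^{1.95}$ suffices if the domain is
known to be a disk. We give a short proof of both statements, valid for all
exponents $p\geq 4/3$ and with no prior knowledge of the shape of the domain.
The key point is that a known $O(|h|^{1/3})$ bound on the increments of $m$ in
$L^4$ improves to $o(|h|^{1/3})$ by a density argument. The only tool used beyond
basic real analysis is the $L^q$ boundedness of the Beurling transform.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^2\approx\C$ be open. This note is about vector fields
$m\colon\Omega\to\R^2$ which solve the eikonal equation in the weak sense,
\begin{align}\label{eq:eik}
|m|=1\text{ a.e. in }\Omega\,,\qquad \dv m=0\text{ in }\mathcal D'(\Omega)\,.
\end{align}
An \emph{entropy} is a map $\Phi\in C^2(\mathbb S^1;\R^2)$ such that
$e^{i\theta}\cdot\frac{d}{d\theta}\Phi(e^{i\theta})=0$ for all $\theta$.
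Here and below, a dot denotes the scalar product of $\R^2$. The
\emph{entropy production} $\dv\Phi(m)$ vanishes for smooth solutions, and it is a
measure if $m$ is a limit of fields with bounded Aviles-Giga energy
\cite{AG87,DKMO01}. Our assumptions involve only the two Jin-Kohn entropies
\cite{JK00}, which we normalize as in \cite{LP23}:
\begin{align}\label{eq:JK}
\Sigma_1(z)=\Big(\frac23 z_2^3,\ \frac 23 z_1^3\Big)\,,\qquad
\Sigma_2(z)=\Big(\frac23 z_1^3-z_1,\ z_2-\frac23 z_2^3\Big)\,,
\qquad z\in\mathbb S^1\,.
\end{align}

De Lellis and Otto \cite{DLO03} conjectured that entropy production measures are
carried by the jump set of $m$. A weaker conjecture, due to Lorent and Peng
\cite{LP23}, is that entropy productions which are $L^p$ functions must be zero.
Lamy, Lorent and Peng \cite{LLP26} studied it in the following setting. The set
$\Omega$ is bounded, simply connected and of class $C^2$, with counterclockwise unit
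tangent $\tau$, and $m$ is extended to an outer layer by
\begin{align}\label{eq:bc}
m=\tau\circ\pi_{\partial\Omega}\quad\text{in }\Omega_\delta\setminus\Omega\,,
\qquad
\Omega_\delta=\lbrace x\in\R^2\colon\dist(x,\Omega)<\delta\rbrace\,.
\end{align}
The width $\delta>0$ is small, so that the nearest-point projection
$\pi_{\partial\Omega}$ is $C^1$ in that layer. Their main theorem consists of two
cases of the next statement: the case $p=2$, and the case where $p=1.95$ and $\Omega$
is assumed to be a disk.

\begin{theorem}\label{t:main}
Let $\Omega\subset\R^2$ be a bounded, simply connected open set of class $C^2$.
Let $m$ satisfy \eqref{eq:eik} and \eqref{eq:bc}, and assume that
\begin{align*}
\dv\Sigma_1(m),\ \dv\Sigma_2(m)\in L^p(\Omega_\delta)
\qquad\text{for some }p\geq\frac43\,.
\end{align*}
Then $\Omega$ is a disk and $m$ is a vortex: $m(x)=i(x-x_0)/|x-x_0|$ a.e., where
$x_0$ is the center of $\Omega$.
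\end{theorem}

The proof in \cite{LLP26} has four stages. The factorization theorem of \cite{LP23}
transfers the $L^p$ bound to all odd entropies. A kinetic compensation identity,
going back to \cite{GL20}, yields $B^{1/3}_{3p,\infty}$ regularity. The analysis of
approximate characteristics in \cite{LLP25} removes the entropy productions. Finally,
the rigidity theorem of Jabin, Otto and Perthame \cite{JOP02} applies.

Very recently, Tan, Wang and Wu \cite{TWW26} proved the concentration conjecture
itself, assuming only that the two Jin-Kohn productions are measures. Together with
\cite{JOP02}, this gives the conclusion of Theorem~\ref{t:main} for every $p\geq1$.
Their proof uses the structure theorem of \cite{DLO03}, an identification of the
diffuse part of the productions, Smirnov's decomposition of currents, and a
comparison between two families of curves.

Our contribution is therefore the proof of Theorem~\ref{t:main}, rather than its
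statement. It uses none of the results just mentioned, and rests on the local
theorem below. We write $D^hf=f(\cdot+h)-f$ and $f_\e=f*\rho_\e$, where
$\rho_\e=\e^{-2}\rho(\cdot/\e)$ for a fixed nonnegative $\rho\in C_c^\infty(B_1)$ of
integral one.

\begin{theorem}\label{t:local}
Let $U\subset\R^2$ be open, and let $m\colon U\to\mathbb S^1$ be measurable with
$\dv\Sigma_k(m)\in L^{4/3}_{\loc}(U)$ for $k=1,2$.
\begin{enumerate}
\item[(i)] For every compact $K\subset U$,
\begin{align}\label{eq:little_o}
\|D^hm\|_{L^4(K)}=o(|h|^{1/3})\qquad\text{as }h\to0\,.
\end{align}
\item[(ii)] If in addition $\dv m=0$ in $U$, then
\begin{align}\label{eq:kin}
\xi\cdot\nabla\mathbf 1_{m\cdot\xi>0}=0\quad\text{in }\mathcal D'(U)\,,
\qquad\forall\xi\in\mathbb S^1\,.
\end{align}
\item[(iii)] If, furthermore, $m_{\e_k}(x_k)=0$ for some sequences $\e_k\to0$ and
$x_k\to x_0\in U$, then in any open disk $B\subset U$ centered at $x_0$ we have
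$m(x)=\pm i(x-x_0)/|x-x_0|$ a.e., with a constant sign.
\end{enumerate}
\end{theorem}

The main new step is (i). With $O$ in place of $o$, that estimate is due to Lorent and
Peng \cite{LP23}, who credit Lamy with most of its ideas. It comes from a quartic
inequality and a Beltrami equation which appear in \cite{LP18}, see also
\cite{GL20,LLP20}. We observe that the smooth part of the source term contributes
only at lower order, so the constant in the $O$ can be made as small as we like.
(A related gain, at the level of $|h|^{-1}\int|D^hm|^4$ and away from the jump set, is
obtained in \cite[\S~2.1]{TWW26}.)

This small improvement is exactly what is needed for the commutator argument of
Constantin, E and Titi \cite{CET94}, as is well known for the Euler equations
\cite{CCFS08}. Accordingly, our proof of (ii) is the argument of De Lellis and Ignat
\cite{DLI15}, with the entropies of \cite{DKMO01}, and we include it for completeness.
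Item (iii) is a shortcut to the part of \cite{JOP02} that we need. The idea of
transporting $\mathbf 1_{m\cdot\xi>0}$ along concurrent lines comes from that paper,
see also \cite[\S~1.3.1]{LM22}. The set where $|m_\e|$ is small also plays a role in
\cite{LLP25}.

\begin{proof}[Proof of Theorem~\ref{t:main} from Theorem~\ref{t:local}]
We apply Theorem~\ref{t:local} in $U=\Omega_\delta$. Let $d=\dist(\cdot,\Omega)$.
By \eqref{eq:bc} we have $m=i\nabla d$ in $\Omega_\delta\setminus\overline\Omega$, and we
extend $m$ to $\R^2$ by the same formula.

We first check that $\dv m=0$ across $\partial\Omega$. The distribution $\dv m$ is
supported in $\partial\Omega$, so $\dv m_\e$ is supported in the
$\e$-neighborhood $N_\e$ of $\partial\Omega$, which has area $O(\e)$. By (i) we have
$\|\nabla m_\e\|_{L^4(N_\e)}=o(\e^{-2/3})$, see \eqref{eq:moll} below. H\"older's
inequality gives $\|\dv m_\e\|_{L^1}=o(\e^{3/4-2/3})$, hence $\dv m=0$ in $\R^2$.

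Thus $im=\nabla u$ for a Lipschitz function $u\colon\R^2\to\R$. Since $\partial\Omega$ is
a Jordan curve, its exterior is connected, and we may assume that $u=-d$ on
$\R^2\setminus\Omega$. The function $u_\e$ tends to $-\infty$ at infinity, so it has a
maximum point, and $m_\e=-i\nabla u_\e$ vanishes there. Along a sequence $\e_k\to0$,
these points converge to a maximum point $x_0$ of $u$. We have
$x_0\in\overline\Omega$, because $u=0$ on $\partial\Omega$ and $u<0$ outside
$\overline\Omega$.

Take $x_0$ as the origin and let $R=\dist(0,\partial\Omega)\geq0$. The disk
$B=B_{R+\delta}$ is contained in $\Omega_\delta$, so (iii) gives $\nabla u=\mp x/|x|$
in $B$. As $u$ is maximal at the origin and vanishes at a point with $|x|=R$, we get
\begin{align*}
u(x)=R-|x|\quad\text{and}\quad m(x)=i\frac{x}{|x|}\qquad\text{in }B\,.
\end{align*}
Since $u=0$ on $\partial\Omega$, it follows that
$\partial\Omega\cap B=\partial\Omega\cap\lbrace|x|=R\rbrace$. This set is nonempty, open
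and closed in $\partial\Omega$, so it is all of $\partial\Omega$. The Jordan curve
$\partial\Omega$ is therefore contained in $\lbrace|x|=R\rbrace$, which forces $R>0$ and
$\Omega=B_R$.
\end{proof}

\begin{remark}
By \cite[Theorem~1.3]{JOP02}, a solution of the eikonal equation which satisfies
\eqref{eq:kin} is locally Lipschitz outside a locally finite set, and so all its entropy
productions vanish. Hence Theorem~\ref{t:local} also proves the conjecture of
\cite{LP23} for $p\geq4/3$, without boundary conditions. The exponent $4/3$ enters as
the conjugate of $4$, and the argument gives no such conclusion for smaller $p$.
\end{remark}

\section{Proof of Theorem~\ref{t:local}}

We use the Wirtinger derivatives $\partial=\frac12(\partial_1-i\partial_2)$ and
$\bar\partial=\frac12(\partial_1+i\partial_2)$, and write $\|\cdot\|_q$ for the norm of
$L^q(\R^2)$. The Beurling transform $S$ is the Fourier multiplier with symbol
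$\bar\zeta/\zeta$. It is an isometry of $L^2(\R^2;\C)$, it commutes with translations, and
$\bar\partial S=S\bar\partial=\partial$. By the Calder\'on-Zygmund theorem, it is bounded
on $L^q(\R^2;\C)$ for $1<q<\infty$, see \cite[Chapter~4]{AIM09}.

\subsection{A Beltrami equation and a quartic inequality}

For $z=e^{i\theta}$ we have $4z_1^3=3\cos\theta+\cos3\theta$ and
$4z_2^3=3\sin\theta-\sin3\theta$. So \eqref{eq:JK} amounts to the identity in $\C^2$
\begin{align*}
i\Sigma_1(z)-\Sigma_2(z)
=\Big(\frac12\Big(z-\frac{z^3}3\Big),\ \frac i2\Big(z+\frac{z^3}3\Big)\Big)\,.
\end{align*}
Substituting $z=m$ and taking the divergence, we find that the assumption of
Theorem~\ref{t:local} reads\footnote{The formula for $\Sigma$ displayed in \cite{LLP26}
leads to the opposite sign in front of $\partial(m^3)$, which corresponds to taking $im$
as the variable. This makes no difference here: the assumption is only used to prove
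\eqref{eq:little_o}, which is invariant under $m\mapsto im$.}
\begin{align}\label{eq:beltrami}
\bar\partial m-\frac13\partial(m^3)=f\,,\qquad
f=i\dv\Sigma_1(m)-\dv\Sigma_2(m)\in L^{4/3}_{\loc}(U)\,.
\end{align}
For $r=r'=1$, the next lemma is the quartic inequality of \cite{LP18}. Allowing other
values of $r,r'$ lets us localize without error terms.

\begin{lemma}\label{l:quartic}
For all $z,z'\in\mathbb S^1$ and $r,r'\in[0,1]$,
\begin{align*}
|rz-r'z'|^2-\frac19|rz^3-r'z'^3|^2\geq\frac19|rz-r'z'|^4\,.
\end{align*}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:quartic}]
Let $s=|z-z'|^2\in[0,4]$. Then $|z^2+zz'+z'^2|=|3-s|$, hence
\begin{align*}
|rz-r'z'|^2=(r-r')^2+rr's\,,\qquad
|rz^3-r'z'^3|^2=(r-r')^2+rr's(3-s)^2\,.
\end{align*}
The left-hand side of the claimed inequality is therefore equal to
\begin{align*}
\frac89(r-r')^2+\frac19rr's^2(6-s)
&\geq\frac29\Big((r-r')^4+(rr's)^2\Big)\\
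&\geq\frac19\Big((r-r')^2+rr's\Big)^2\,.\qedhere
\end{align*}
\end{proof}

\subsection{The increment estimate}

\begin{proof}[Proof of Theorem~\ref{t:local}(i)]
Take $\eta\in C_c^\infty(U;[0,1])$ equal to $1$ in a neighborhood of $K$. Define, on all
of $\R^2$,
\begin{align*}
a=\eta m\,,\qquad b=\frac13\eta m^3\,,\qquad w=a-Sb\,.
\end{align*}
Since $a$ and $b$ are bounded with compact support, $w\in L^{4/3}\cap L^2(\R^2)$.
By \eqref{eq:beltrami},
\begin{align*}
\bar\partial w=\bar\partial a-\partial b
=\eta f+m\,\bar\partial\eta-\frac13m^3\,\partial\eta\in L^{4/3}(\R^2)\,.
\end{align*}
Then $\partial w=S\bar\partial w$ is in $L^{4/3}(\R^2)$ as well (apply $S$ to
$\bar\partial w_\e$ and let $\e\to0$). Thus $w\in W^{1,4/3}(\R^2)$.

As $S$ is an isometry, $\|D^hb\|_2=\|D^ha-D^hw\|_2$. Together with
Lemma~\ref{l:quartic}, this gives
\begin{align}\label{eq:key}
\frac19\|D^ha\|_4^4\leq\|D^ha\|_2^2-\|D^hb\|_2^2
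\leq2\int_{\R^2}D^ha\cdot D^hw\,dx\,.
\end{align}
Now let $\phi\in C_c^\infty(\R^2;\C)$ and split $w=(w-\phi)+\phi$. In the smooth part we
move both differences onto $\phi$, and we recall that $|a|\leq1$:
\begin{align*}
\int_{\R^2}D^ha\cdot D^hw\,dx
&=\int_{\R^2}D^ha\cdot D^h(w-\phi)\,dx+\int_{\R^2}a\cdot D^{-h}D^h\phi\,dx\\
&\leq|h|\,\|D^ha\|_4\,\|\nabla(w-\phi)\|_{4/3}+|h|^2\,\|\nabla^2\phi\|_1\,.
\end{align*}
In terms of $X_h=|h|^{-1/3}\|D^ha\|_4$, inequality \eqref{eq:key} becomes
\begin{align*}
X_h^4\leq18\,X_h\,\|\nabla(w-\phi)\|_{4/3}+18\,|h|^{2/3}\,\|\nabla^2\phi\|_1\,,
\end{align*}
and consequently
\begin{align*}
\limsup_{h\to0}X_h^3\leq18\,\|\nabla(w-\phi)\|_{4/3}\,.
\end{align*}
Since $C_c^\infty$ is dense in $W^{1,4/3}(\R^2)$, we conclude that $X_h\to0$. This proves
\eqref{eq:little_o}, because $D^ha=D^hm$ on $K$ for small $h$.
\end{proof}

\subsection{The kinetic equation}

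We first record what \eqref{eq:little_o} says about $m_\e$. Let $q_\e=1-|m_\e|^2\geq0$.
Since $\int\nabla\rho_\e=0$ and $|m|=1$, we have
\begin{align*}
\nabla m_\e(x)&=\int_{B_\e}D^{-h}m(x)\otimes\nabla\rho_\e(h)\,dh\,,\\
q_\e(x)&=\int_{B_\e}|D^{-h}m(x)|^2\rho_\e(h)\,dh-|m_\e(x)-m(x)|^2\,.
\end{align*}
Minkowski's integral inequality and \eqref{eq:little_o} give, for any compact
$K\subset U$,
\begin{align}\label{eq:moll}
\|\nabla m_\e\|_{L^4(K)}=o(\e^{-2/3})\,,\qquad
\|q_\e\|_{L^2(K)}=o(\e^{2/3})\,.
\end{align}
In particular, both $q_\e$ and $q_\e|\nabla m_\e|$ tend to zero in $L^1_{\loc}(U)$.

\begin{proof}[Proof of Theorem~\ref{t:local}(ii)]
We only use \eqref{eq:little_o} and $\dv m=0$. Both are preserved by rotations of the
coordinates, so we may assume $\xi=(1,0)$. For $\gamma\in C^\infty(\R)$ and $z\in\R^2$,
set
\begin{align*}
\Phi_\gamma(z)=\Big(z_1\gamma(z_1)+(1-z_1^2)\gamma'(z_1),\ \
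z_2\big(\gamma(z_1)-z_1\gamma'(z_1)\big)\Big)\,.
\end{align*}
Write $v=m_\e$ and $q=q_\e$. Using $\partial_1v_1=-\partial_2v_2$ and $1-v_1^2=q+v_2^2$,
we compute
\begin{align*}
\dv\Phi_\gamma(v)
&=\gamma''(v_1)\Big((1-v_1^2)\,\partial_1v_1-v_1v_2\,\partial_2v_1\Big)\\
&=\gamma''(v_1)\Big(q\,\partial_1v_1+\frac12v_2\,\partial_2q\Big)\\
&=\frac12\partial_2\big[q\,v_2\gamma''(v_1)\big]
+q\Big(\gamma''(v_1)\,\partial_1v_1-\frac12\partial_2\big[v_2\gamma''(v_1)\big]\Big)\,.
\end{align*}
The last line is the derivative of a function bounded by $C_\gamma\,q_\e$, plus a function
bounded by $C_\gamma\,q_\e|\nabla m_\e|$. Letting $\e\to0$, we obtain
$\dv\Phi_\gamma(m)=0$ in $\mathcal D'(U)$.

Take $\beta\in C^\infty(\R;[0,1])$ with $\beta=0$ on $(-\infty,0]$ and $\beta=1$ on
$[1,\infty)$, and let $\gamma_j(t)=\int_0^t\beta(js)\,ds$. As $j\to\infty$ we have
$\gamma_j(t)\to\max(t,0)$ and $\gamma_j'(t)\to\mathbf 1_{t>0}$ for every $t$. Hence
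$\Phi_{\gamma_j}(z)\to(\mathbf 1_{z_1>0},0)$ pointwise and boundedly on $\mathbb S^1$.
By dominated convergence, $\partial_1\mathbf 1_{m_1>0}=0$.
\end{proof}

\subsection{Locating the vortex}

\begin{proof}[Proof of Theorem~\ref{t:local}(iii)]
Assume $x_0=0$, and denote by $\langle g\rangle_k=(g*\rho_{\e_k})(x_k)$ the average of a
function $g$ around $x_k$. By hypothesis, $\langle m\rangle_k=0$.

Let $y\in B$ be a Lebesgue point of $m$ such that $m(y)\cdot y\neq0$. We claim that
\begin{align}\label{eq:claim}
\big\langle|m\cdot y|\big\rangle_k\longrightarrow0\,.
\end{align}
Let $\xi=\pm y/|y|$, with the sign chosen so that $m(y)\cdot\xi<0$. With the same sign, let
$\xi_k=\pm(y-x_k)/|y-x_k|$, so that $\xi_k\to\xi$. By \eqref{eq:kin}, for large $k$ the
smooth function $\mathbf 1_{m\cdot\xi_k>0}*\rho_{\e_k}$ is constant on the segment
$[x_k,y]$. Also for large $k$, the inequality $m(x)\cdot\xi_k>0$ implies
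$|m(x)-m(y)|\geq\frac12|m(y)\cdot\xi|$. Since $y$ is a Lebesgue point, we deduce
\begin{align*}
\big\langle\mathbf 1_{m\cdot\xi_k>0}\big\rangle_k
=\big(\mathbf 1_{m\cdot\xi_k>0}*\rho_{\e_k}\big)(y)\longrightarrow0\,.
\end{align*}
Because $m\cdot\xi_k$ has zero average,
\begin{align*}
\big\langle|m\cdot\xi_k|\big\rangle_k
=2\big\langle\max(m\cdot\xi_k,0)\big\rangle_k
\leq2\big\langle\mathbf 1_{m\cdot\xi_k>0}\big\rangle_k\,,
\end{align*}
and \eqref{eq:claim} follows.

Now \eqref{eq:claim} cannot hold for two linearly independent vectors $y,y'$, since
$|z\cdot y|+|z\cdot y'|$ has a positive minimum over $z\in\mathbb S^1$. So the Lebesgue
points with $m(y)\cdot y\neq0$ all lie on one line, and
\begin{align*}
m(x)=\sigma(x)\,i\frac{x}{|x|}\quad\text{a.e. in }B\,,
\qquad\text{for some }\sigma\colon B\to\lbrace\pm1\rbrace\,.
\end{align*}
In the half-disk $B\cap\lbrace ix\cdot\xi>0\rbrace$ we have
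$\mathbf 1_{m\cdot\xi>0}=(1+\sigma)/2$, so \eqref{eq:kin} gives $\xi\cdot\nabla\sigma=0$
there. Every point of $B\setminus\lbrace0\rbrace$ belongs to such a half-disk for two
linearly independent directions $\xi$. Hence $\nabla\sigma=0$ in
$B\setminus\lbrace0\rbrace$, and $\sigma$ is constant.
\end{proof}

\end{document}
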